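\documentclass[a4paper,11pt]{amsart}
\usepackage{hyperref,mathrsfs,amsmath,amsthm,amsfonts,amssymb}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\newcommand{\dif}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Cal}{\mathcal{C}}
\newcommand{\Hor}{\mathscr{H}}
\newcommand{\Ver}{\mathscr{V}}
\newcommand{\Kor}{\mathscr{K}}
\newcommand{\gf}{\mathfrak{g}}
\newcommand{\kf}{\mathfrak{k}}
\newcommand{\qf}{\mathfrak{q}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}

\numberwithin{equation}{section}

\begin{document}

\title{Symmetric spaces and twistorial structures}
\author{Claude}
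\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that every Riemannian symmetric space of dimension at least two carries a nontrivial
Riemannian twistorial structure preserved by all its isometries. The proof uses only that the curvature tensor is parallel.
\end{abstract}

\maketitle

\section*{Introduction}

A Riemannian twistorial structure starts from a compact complex family of coisotropic subspaces in each complexified
tangent space. Such families are easy to find, but the curvature usually obstructs their integrability.
Deschamps, Loubeau and Pantilie, who introduced the notion, showed that \emph{on every Riemannian symmetric space there is a
nontrivial Riemannian twistorial structure which the isometry group preserves} \cite[Theorem 3.11]{DLP}.
(The dimension has to be at least two; see Remark \ref{rem:main}.)

They deduce this from a flat model and from a construction on homogeneous spaces of compact semisimple groups, which extends
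those of \cite{Bry}, \cite{BurRaw} and requires a parabolic subgroup satisfying five compatibility conditions
\cite[Examples 3.9 and 3.10]{DLP}. On that route one must still choose the parabolic subgroup, and then pass to the noncompact,
the reducible and the non-simply connected spaces, and to the whole isometry group.

The purpose of this paper is to give a direct proof (Theorem \ref{thm:main}). Take any nonzero skew-adjoint derivation $\xi$ of the
curvature tensor $R$ at a point, and let $C$ be the sum of the eigenspaces of $\ii\xi$ with nonnegative eigenvalues. Then $C$ is
coisotropic and, because eigenvalues add, $R(C,C)C\subseteq C$. The twistorial structure consists of the images of $C$ and
$\overline{C}$ under the linear isometries which preserve $R$, and its integrability follows from the definitions of torsion and curvature.
No root systems, parabolic subgroups, duality or de Rham decomposition are involved. Neither is homogeneity, so the
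result holds for all locally symmetric spaces and all local isometries.

The ingredients have well known antecedents. Gradings by an element of the isotropy algebra are basic in the work of Burstall and
Rawnsley \cite{BurRaw} (cf.\ \cite{Bry}, \cite{BurGutRaw}); in the semisimple case, $C$ is the tangential part of a parabolic subalgebra,
as in \cite{DLP}. The orbit of $C$ is complex for the same reason as the adjoint orbits of compact groups are. The integrability criterion
is due to Pantilie \cite{Pan-tm}, after O'Brian and Rawnsley \cite{OBrRaw}. The simplification comes from noticing that an arbitrary
derivation of $R$ will do, and from working with the automorphism group of $R$ instead of the isometry group.

The whole proof, including that of the criterion, is in Sections \ref{section:linear} and \ref{section:main}.
Section \ref{section:harmonic} is a complement. It shows that our construction also gives the twistor spaces and the harmonic functions
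which accompany the examples of \cite{DLP}, and it reproves \cite[Theorem 3.4]{DLP} on the way.

\section{Euclidean twistorial structures and derivations} \label{section:linear}

Let $U$ be a Euclidean space of dimension $n$. All tensors, including the inner product, are extended complex multilinearly to $U^{\CC}$.
A subspace $C\subseteq U^{\CC}$ is \emph{coisotropic} if $C^{\perp}\subseteq C$. We use the standard complex linear identification
\begin{equation} \label{e:tangent}
T_C\Gr_k(U^{\CC})=\Hom(C,U^{\CC}/C)\,,
\end{equation}
under which the velocity of a curve $C_t$, with $C_0=C$, maps $s_0$ to $\dot{s}_0+C$ whenever $s_t\in C_t$.

The following is \cite[Definition 1.1]{DLP}, with the embedding identified with its image.

\begin{defn}
A \emph{Euclidean twistorial structure} on $U$ is a compact complex submanifold of $\Gr_k(U^{\CC})$ which is stable under conjugation and
whose points are coisotropic subspaces. It is \emph{nontrivial} if $k<n$.
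\end{defn}

As in \cite{DLP}, the submanifold need not be connected: an orthogonal complex structure corresponds to a pair of points.

Let $(u,v,w)\mapsto R(u,v)w$ be a trilinear map from $U\times U\times U$ to $U$, and let $K\subseteq{\rm O}(U)$ be the compact group of the
orthogonal transformations preserving $R$. Its Lie algebra $\kf$ consists of the skew-adjoint \emph{derivations} of $R$, that is,
of those $\xi\in\mathfrak{so}(U)$ for which
\begin{equation} \label{e:derivation}
\xi\bigl(R(u,v)w\bigr)=R(\xi u,v)w+R(u,\xi v)w+R(u,v)\xi w\,.
\end{equation}
For such a $\xi$ the operator $\ii\xi$ is Hermitian, so $U^{\CC}$ is the direct sum of the spaces $U_{\lambda}=\ker(\ii\xi-\lambda)$, with $\lambda$ real.

\begin{prop} \label{prop:linear}
Let $\xi\in\kf\setminus\{0\}$ and $C=\bigoplus_{\lambda\geq0}U_{\lambda}$. Then the union of orbits $Y^{\xi}=K\cdot C\,\cup\,K\cdot\overline{C}$
is a nontrivial Euclidean twistorial structure on $U$, and $R(y,y)y\subseteq y$ for every $y\in Y^{\xi}$.
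\end{prop}

\begin{proof}
As $\xi$ is real and skew-adjoint, $\overline{U_{\lambda}}=U_{-\lambda}$, and $\langle U_{\lambda},U_{\mu}\rangle=0$ unless $\lambda+\mu=0$.
Hence $C^{\perp}=\bigoplus_{\lambda>0}U_{\lambda}$, which is contained in $C$, and is nonzero because $\xi\neq0$. By \eqref{e:derivation},
\begin{equation} \label{e:weights}
R(U_{\lambda},U_{\mu})U_{\nu}\subseteq U_{\lambda+\mu+\nu}\,.
\end{equation}
Thus $C$ is a proper coisotropic subspace with $R(C,C)C\subseteq C$. These properties are preserved by $K$ and by conjugation.

The orbit $K\cdot C$ is a compact submanifold. Its tangent space at $C$ is $\theta(\kf)$, where $\theta:\kf^{\CC}\to\Hom(C,U^{\CC}/C)$ is the complex
linear map given by $\theta(A)s=As+C$. Now $\kf^{\CC}$, too, is the sum of the eigenspaces $\kf_{\lambda}$ of $\ad(\ii\xi)$, with $\lambda$ real,
and $\overline{\kf_{\lambda}}=\kf_{-\lambda}$. Since $\kf_{\lambda}U_{\mu}\subseteq U_{\lambda+\mu}$, we have $\theta(\kf_{\lambda})=0$ for $\lambda\geq0$.
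Consequently, if $A\in\kf_{\lambda}$ with $\lambda<0$, then $\theta(A)=\theta(A+\overline{A})\in\theta(\kf)$. So $\theta(\kf)=\theta(\kf^{\CC})$ is a complex subspace.
As $K$ acts holomorphically, $K\cdot C$ is a complex submanifold. So is its conjugate $K\cdot\overline{C}$, and the two orbits are equal or disjoint.
\end{proof}

\section{Twistorial structures on symmetric spaces} \label{section:main}

Let $M$ be a connected Riemannian manifold, with Levi-Civita connection $\nabla$ and curvature
$R(X,X')=[\nabla_X,\nabla_{X'}]-\nabla_{[X,X']}$. Let $\pi:Y\to M$ be a subbundle of $\Gr_k(T^{\CC}M)$ which is preserved by parallel transport and whose
fibres are Euclidean twistorial structures. Then $TY=\Hor\oplus\Ver$, where $\Ver=\ker\dif\pi$ and the curves tangent to $\Hor$ are the
parallel families of subspaces. Define $\Cal\subseteq T^{\CC}Y$ by
\begin{equation} \label{e:C}
\Cal_y=\bigl\{X\in\Hor_y^{\CC}\,\big|\,\dif\pi(X)\in y\bigr\}\oplus\Ver_y^{0,1}\,,\qquad(y\in Y)\,.
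\end{equation}

\begin{defn} \label{defn:Rts}
We call $Y$ a \emph{Riemannian twistorial structure} on $M$ if $\Cal$ is integrable, that is, if its sections are closed under the bracket.
It is \emph{nontrivial} if $k<\dim M$.
\end{defn}

This is the case $E=TM$, with zero torsion, of \cite[Definition 3.1]{DLP}. The general definition, recalled in Section \ref{section:harmonic},
allows an auxiliary bundle $E$ and totally antisymmetric torsion; we shall need neither to prove existence.

The next lemma is, essentially, one implication of \cite[Theorem 1.1]{Pan-tm} (cf.\ \cite{OBrRaw}), where it is derived from the structure
equations of a principal bundle. We use instead the familiar description of holomorphicity by covariant derivatives (cf.\ \cite{Raw-f}).

\begin{lem} \label{lem:integrable}
If $R(y,y)y\subseteq y$ for every $y\in Y$, then $\Cal$ is integrable.
\end{lem}

\begin{proof}
Let $S\subseteq\pi^*(T^{\CC}M)$ be the tautological bundle, $S_y=y$, and write $\nabla$ also for the pulled back connection. For $X\in T_y^{\CC}Y$, the formula
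$\beta(X)s=\nabla_Xs+y$, where $s$ is a local section of $S$, defines $\beta(X)\in\Hom\bigl(y,T^{\CC}_{\pi(y)}M/y\bigr)$, depending complex linearly on $X$.
The map $\beta$ vanishes on $\Hor_y$, and on $\Ver_y$ it is the restriction of the identification \eqref{e:tangent}. Hence $\ker\beta=\Hor^{\CC}\oplus\Ver^{0,1}$.
In other words, \emph{a vector field $X$ lies in $\Cal$ if and only if $\dif\pi(X)$ lies in $S$ and $\nabla_X$ preserves the sections of $S$}.

Let $X,X'$ be local sections of $\Cal$ and let $s$ be a local section of $S$. Then
\begin{align}
\dif\pi[X,X']&=\nabla_X(\dif\pi X')-\nabla_{X'}(\dif\pi X)\,,\label{e:torsion}\\
\nabla_{[X,X']}s&=\nabla_X\nabla_{X'}s-\nabla_{X'}\nabla_Xs-R(\dif\pi X,\dif\pi X')s\,.\label{e:curvature}
\end{align}
Each term on the right is a section of $S$, so $[X,X']$ is a section of $\Cal$.
\end{proof}

\begin{thm} \label{thm:main}
Let $M$ be a Riemannian symmetric space or, more generally, a connected Riemannian manifold with $\nabla R=0$, and let $\dim M\geq2$.
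Then $M$ carries a nontrivial Riemannian twistorial structure which is preserved by every isometry of $M$, and even by every isometry
between open subsets of $M$.
\end{thm}

\begin{proof}
Fix $o\in M$, put $U=T_oM$, and let $K\subseteq{\rm O}(U)$ be the group preserving $R_o$. Then $\kf\neq0$. Indeed, $\nabla R=0$ and the Ricci identity
show that every $R_o(v,w)$ is a derivation of $R_o$, and so belongs to $\kf$; if all these operators vanish, then $\kf=\mathfrak{so}(U)\neq0$.
Choose $\xi\in\kf\setminus\{0\}$ and let $Y^{\xi}$ be given by Proposition \ref{prop:linear}.

For $x\in M$, put $Y_x=u(Y^{\xi})$, where $u:U\to T_xM$ is any linear isometry carrying $R_o$ to $R_x$. Parallel transport provides such a $u$.
Any two differ by an element of $K$, so $Y_x$ does not depend on the choice. Therefore every linear isometry $T_xM\to T_{x'}M$ carrying $R_x$ to $R_{x'}$
carries $Y_x$ to $Y_{x'}$.

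This applies to parallel transport. Hence $Y=\bigsqcup_{x\in M}Y_x$ is preserved by it, and is a smooth subbundle, trivialized near each point by
transport along radial geodesics. By Proposition \ref{prop:linear} and Lemma \ref{lem:integrable}, $Y$ is a nontrivial Riemannian twistorial structure.

It also applies to the differentials of local isometries, which thus preserve $Y$. As they preserve $\nabla$ and act holomorphically on the fibres,
they preserve $\Cal$.
\end{proof}

\begin{rem} \label{rem:main}
1) In dimension one there are no proper coisotropic subspaces, so the assumption $\dim M\geq2$, implicit in \cite{DLP}, is necessary.

2) A Euclidean twistorial structure is \emph{full} \cite{DLP} if the intersection $W$ of its members is zero. We can arrange this whenever the flat factor
$N=\{v\in U\,|\,R_o(\cdot,\cdot)v=0\}$ is not one-dimensional. Choose $\xi$ so that $\exp(\mathbb{R}\xi)$ is dense in a maximal torus of $K$.
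As $W$ is $K$-invariant and lies in $C\cap\overline{C}=\ker\xi$, it is fixed pointwise by all the conjugates of this torus, whence $\kf W=0$.
Since $\kf$ contains the operators $R_o(v,w)$, we get $W\subseteq N^{\CC}$; since it contains $\mathfrak{so}(N)$, we get $W=0$.
\end{rem}

\begin{exm}
1) If $M$ has constant curvature then $K={\rm O}(U)$, and a $\xi$ of rank $2r$ gives the bundle of all coisotropic subspaces of codimension $r$.
For $2r<\dim M$ these are the structures of \cite[\S5]{Pan-tm}.

2) If $M$ is a compact semisimple Lie group with a bi-invariant metric, and $U$ is its Lie algebra, we may take $\xi=\ad v$ with $v\in U\setminus\{0\}$.
Then $C$ is a parabolic subalgebra of $U^{\CC}$ (cf.\ \cite[Example 1.3(6)]{DLP}).
\end{exm}

\section{Twistor spaces and harmonic maps} \label{section:harmonic}

A \emph{twistor space} of a Riemannian twistorial structure is a complex manifold $Z$ with a conjugation, together with a surjective submersion
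$\varphi:Y\to Z$ which intertwines the conjugations and satisfies $\Cal=(\dif\varphi)^{-1}(T^{0,1}Z)$.

We shall use the following standard facts about a simply connected symmetric space $M$ with isometry group $G$ (see \cite[Chapter IV]{Hel}).
Every linear isometry $T_oM\to T_xM$ which preserves the curvature is the differential of a unique element of $G$; in particular, $K$ is the isotropy group at $o$.
The Lie algebra of $G$ is $\gf=\kf\oplus U$, with $[A,v]=Av$ and $[v,w]=-R_o(v,w)$ for $A\in\kf$ and $v,w\in U$. Lastly, $\exp(tv)$ induces the parallel transport along
the geodesic with initial velocity $v$.

\begin{prop}[cf.\ \cite{BurRaw}, \cite{DLP}] \label{prop:Z}
If $M$ is a simply connected symmetric space, the structure constructed in Theorem \ref{thm:main} has a twistor space, which is the union of at most two
$G$-orbits of subalgebras of $\gf^{\CC}$.
\end{prop}

\begin{proof}
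The orbits $G\cdot C$ and $G\cdot\overline{C}$ are open and cover $Y$. For $A\in\gf^{\CC}$ let $A^*$ be the induced complex vector field on $Y$, and put
$\varphi(y)=\{A\in\gf^{\CC}\,|\,A^*_y\in\Cal_y\}$. Then $\varphi$ is $G$-equivariant. It intertwines the conjugations, because the conjugation of $Y$ commutes with $G$
and maps $\Cal$ to $\overline{\Cal}$. So it suffices to study $\varphi$ at $C$, where its value is
\[
\qf=\{A\in\kf^{\CC}\,|\,AC\subseteq C\}\oplus C\,.
\]
This is a subalgebra, since $R_o(C,C)C\subseteq C$, and it contains the eigenspaces of $\ad(\ii\xi)$ on $\gf^{\CC}$ with nonnegative eigenvalues.
As in Proposition \ref{prop:linear}, it follows that $(\Ad G)\qf$ is an immersed complex submanifold of the Grassmannian of $\gf^{\CC}$.
Hence so is $Z=(\Ad G)\qf\cup(\Ad G)\overline{\qf}$, and $\varphi:Y\to Z$ is a surjective submersion.

By \eqref{e:tangent}, $\dif\varphi(A^*_C)$ is of type $(0,1)$ if and only if $[A,\qf]\subseteq\qf$. As $\xi\in\qf$ and $\ad\xi$ is invertible on $\gf^{\CC}/\qf$,
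this holds if and only if $A\in\qf$, that is, $A^*_C\in\Cal_C$.
\end{proof}

We now pass to the general setting of \cite[Definition 3.1]{DLP}. There, $TM$ is a subbundle of a Riemannian vector bundle $E$, with orthogonal projection $\rho:E\to TM$,
and $\nabla$ is a metric connection on $E$ such that the torsion $T$ of the connection $\rho\nabla$ on $TM$ is totally antisymmetric. Thus $\rho\nabla-\frac12T$ is the
Levi-Civita connection. The bundle $Y\subseteq\Gr_k(E^{\CC})$ is a parallel bundle of Euclidean twistorial structures, $\rho$ is injective on each $y\in Y$, and $\Cal$ is defined
by \eqref{e:C} with the condition $\dif\pi(X)\in\rho(y)$.

Give $Y$ the metric for which $\pi$ is a Riemannian submersion with horizontal distribution $\Hor$, and the fibres have the K\"ahler metrics induced from the Grassmannians.
Let $D$ be its Levi-Civita connection. We recall (see \cite[Chapter 9]{Bes}) that the fibres are totally geodesic, as parallel transport acts on them by isometries, and that for horizontal $X,X'$
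\begin{equation} \label{e:ONeill}
D_XX'=\bigl(\rho\nabla_X(\dif\pi X')\bigr)^{\Hor}-\tfrac12(I+T)(X,X')\,.
\end{equation}
Here $(\cdot)^{\Hor}$ is the horizontal lift, $T$ is lifted to $\Hor$, and $I(X,X')$ is the vertical part of $-[X,X']$.

Suppose that $\varphi:Y\to Z$ is a twistor space. Then $(\ker\dif\varphi)^{\CC}=\Cal\cap\overline{\Cal}\subseteq\Hor^{\CC}$. As $\Cal$ is coisotropic,
$\Kor=(\ker\dif\varphi)^{\perp}$ has an orthogonal complex structure $J$ with $(-\ii)$-eigenbundle $\Cal^{\perp}$, and $J$ preserves $\Ver$ and $\Hor\cap\Kor$.
Let $P$ be the orthogonal projection onto $\Kor$, and let $(c_a)$ and $(e_j,Je_j)$ be local orthonormal frames of $\ker\dif\varphi$ and $\Hor\cap\Kor$. The sections
\[
\mu=\sum_aP(D_{c_a}c_a)\,,\qquad\tau=\sum_j(I+PT)(e_j,Je_j)
\]
of $\Kor$ do not depend on the frames, and $\mu=0$ means that the fibres of $\varphi$ are minimal.

For $\mu=0$ the following is \cite[Theorem 3.4]{DLP}. The proof uses the same geometric facts as theirs, but applies them directly to the Laplacian $\Delta$
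(the trace of the Hessian), instead of the divergence of $J$.

\begin{prop} \label{prop:Laplace}
For every local holomorphic function $h$ on $Z$ we have
\[
\Delta(h\circ\varphi)=\dif(h\circ\varphi)(J\tau-\mu)\,.
\]
Hence all the functions $h\circ\varphi$ are harmonic if and only if $\mu=J\tau$. In that case $\varphi$ is a harmonic map for any K\"ahler metric on $Z$.
\end{prop}

\begin{proof}
Let $f=h\circ\varphi$. Put $X_j=(e_j+\ii Je_j)/\sqrt2$ and let $(V_l)$ be a local unitary frame of $\Ver^{0,1}$. The fields $c_a$, $X_j$, $V_l$ lie in $\Cal$, on which $\dif f$ vanishes. Therefore
\[
\Delta f=-\dif f\Bigl(\,\sum_aD_{c_a}c_a+2\sum_lD_{\overline{V}_l}V_l+2\sum_jD_{\overline{X}_j}X_j\Bigr)\,.
\]
The first sum equals $\mu$ modulo $\Cal$. The second lies in $\Ver^{0,1}\subseteq\Cal$, as the fibres of $\pi$ are K\"ahler and totally geodesic. For the third, note that at each $y\in Y$
the vector $\dif\pi(X_j)$ is orthogonal to $\rho(y)$, hence to $y$, and so belongs to $y^{\perp}\subseteq y$. As horizontal derivatives preserve the tautological bundle,
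\eqref{e:ONeill} gives, modulo $\Cal$,
\[
2D_{\overline{X}_j}X_j\equiv-(I+T)(\overline{X}_j,X_j)=-\ii\,(I+T)(e_j,Je_j)\,.
\]
Thus $\Delta f=\dif f(\ii\tau-\mu)=\dif f(J\tau-\mu)$.

The second assertion follows because a real vector in $\Kor$ annihilated by every such $\dif f$ is zero. For the last one (cf.\ \cite{Lou}), take holomorphic coordinates $z^{\alpha}$ whose
Christoffel symbols vanish at $\varphi(y)$; the tension field of $\varphi$ at $y$ then has the components $\Delta(z^{\alpha}\circ\varphi)$.
\end{proof}

\begin{cor}
The map $\varphi$ of Proposition \ref{prop:Z} has minimal fibres and pulls back local holomorphic functions to harmonic functions.
\end{cor}

\begin{proof}
Here $E=TM$ and $T=0$. We use $S$ and $\beta$ from the proof of Lemma \ref{lem:integrable}. Horizontal derivatives preserve $S\cap\overline{S}$, so \eqref{e:ONeill} gives $\mu=0$.

By invariance under $G$ and conjugation, it remains to show that $\tau=0$ at $C$. Choose the frame so that, at this point, the vectors $v_j=\dif\pi(X_j)\in C^{\perp}$ are eigenvectors of $\ii\xi$.
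By \eqref{e:weights}, $R_o(\overline{v}_j,v_j)$ preserves each $U_{\lambda}$, and hence $C$. Then \eqref{e:curvature}, applied to the horizontal fields $\overline{X}_j$ and $X_j$, shows that
$\beta\bigl([\overline{X}_j,X_j]\bigr)=0$ at $C$; equivalently, $\beta\bigl(I(e_j,Je_j)\bigr)=0$. As $\beta$ is injective on real vertical vectors, $I(e_j,Je_j)=0$ for each $j$.
So $\tau=0$, and Proposition \ref{prop:Laplace} applies.
\end{proof}

\end{document}
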